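\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Adv}{Adv}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A low-degree barrier to fast rates for matrix prediction\\ under arbitrary sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
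\maketitle

\begin{abstract}
We are given $n$ noisy entries of a $d\times d$ matrix, at positions drawn from an
arbitrary distribution, and the goal is to predict a new entry as well as the best bounded
matrix of rank $r$. With unlimited computation, a sharp oracle inequality holds with
residue $rd/n$, up to a logarithm. Convex procedures reach this rate under nearly uniform
sampling, but in general they guarantee only $\sqrt{rd/n}$. We prove that no estimator of
polylogarithmic degree in the outputs improves the exponent $1/2$. This holds already for
rank one, for a known sampling distribution with nearly uniform marginals, and with no
restriction on the rank of the estimator. Moreover, any estimator that improves the
exponent solves a testing problem on which all such polynomials fail. For ranks above roughly
$(n/d)^{1/3}$, we obtain a similar reduction in the well-specified Gaussian model. The main
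tool is a sampling distribution with superpolynomially many undersampled rectangles which
behave as if they were pairwise independent.
\end{abstract}

\section{Introduction}

\subsection{The model and the two rates}

Let $(X,Y),(X_1,Y_1),\dots,(X_n,Y_n)$ be i.i.d., where $Y$ is real and $X$ is a random
element of the canonical basis of the $d\times d$ matrices. We identify $X$ with a
position in $[d]^2$ and call its law $\Pi$ the \emph{design}. Thus $\inr{X,A}=A(X)$ is an
entry of $A$. We put
\[
R(A):=\E(Y-A(X))^2,\qquad \inr{A,B}_\Pi:=\E[A(X)B(X)],\qquad \norm A_\Pi^2:=\inr{A,A}_\Pi .
\]
The risk $R(\hat A_n)$ of an estimator is computed conditionally on the data. We write
$\norm A_\infty$ for the largest absolute entry, $\norm A_{S_1}$ for the nuclear norm and
$\norm A_{S_\infty}$ for the operator norm. We study sharp oracle inequalities
\begin{equation}\label{eq:oracle}
R(\hat A_n)\le\inf_{A\in\cA_r}R(A)+\eps,\qquad
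\cA_r:=\{A:\ \rank A\le r,\ \norm A_\infty\le1\},
\end{equation}
in expectation or with large probability. The estimator $\hat A_n$ may be any matrix. Up to
logarithms, a residue $\eps=rd/n$ is called the \emph{fast rate}, and $\eps=\sqrt{rd/n}$
the \emph{slow rate}.

\subsection{Motivations}

Ga\"iffas and Lecu\'e \cite{GL} showed that nuclear norm penalization satisfies sharp
oracle inequalities with no incoherence, no restricted isometry and no model for
$\E(Y|X)$. Their residue decays like $n^{-1/2}$, and they noted that the localization
argument which usually gives $n^{-1}$ is of no help in matrix completion. We ask whether a
tractable procedure can reach the fast rate with equally few assumptions.

\emph{First motivation.} Fast rates were soon obtained under conditions on the design.
They hold for uniform sampling \cite{KLT}, for product designs \cite{NW}, and for designs
bounded below by a multiple of the uniform one \cite{Klopp}. A lower bound of this kind is
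also present in the semi-random model of \cite{KLLST}. For arbitrary designs, the max-norm
\cite{SS,FS}, the smoothed weighted nuclear norm \cite{FSSS} and online methods \cite{HKS}
give residues that decay like $n^{-1/2}$. A footnote of \cite{FSSS} suggests that the
square root can probably be removed for the squared loss, possibly assuming i.i.d.\ noise.
Over a whole max-norm ball it is statistically necessary \cite{CZ}. Over $\cA_r$ it is
not: an exponential-time procedure reaches the fast rate for every design
(Proposition~\ref{prop:upper}). So the question is computational. We know of no earlier
result that closes this gap or explains it.

\emph{Second motivation.} The hardness results for matrix completion in \cite{GG,HMRW}
concern procedures that must return a matrix of small rank. They do not apply to
\eqref{eq:oracle}, where the estimator is free. For sparse vectors, a similar restriction
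appears in \cite{ZWJ}. It was removed in \cite{BDT,KKMR}, which give evidence of a
quadratic gap in the sparsity by hiding a direction of small variance in the covariates.
These two papers are the closest to ours in spirit. In matrix completion, however, a
covariate is only a pair of indices, and the covariance matrix of $X$ is diagonal.

\emph{Our answer} is that the slow rate is optimal in the low-degree model of computation.
An unexpected feature is that this happens at rank one. The gap is therefore not a matter of
replacing $r$ by a power of $r$: it affects the exponent of $n$.

\subsection{The procedures covered by the lower bounds}\label{sec:procedures}

A statistic has \emph{degree at most $L$} if, for each value of the positions $(X_l)$, it
is a polynomial of degree at most $L$ in the outputs $(Y_l)$. Its coefficients are
arbitrary functions of $\Pi$ and of the positions. In particular, any reweighting, trimming
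or decomposition of the design is allowed, whatever its cost. An estimator has degree at
most $L$ if each of its entries does. When the observation is a whole matrix, the degree is
the usual degree in its entries.

For two laws $\bP$ and $\bQ$ of the observations, the \emph{advantage} $\Adv_L(\bP,\bQ)$
is the smallest $\delta$ such that
\[
|\E_\bP F-\E_\bQ F|\le\delta\sqrt{\Var_\bQ F}\qquad\text{for every $F$ of degree at most $L$}.
\]
A vanishing advantage at polylogarithmic degree is a standard form of evidence against
polynomial-time tests \cite{HS,KWB}. It is not a proof that none exists, and general
conjectures to that effect have counterexamples \cite{BHJK,BLRS,Mao}. Our statements on
low-degree procedures are unconditional. For other procedures we give a reduction from a
testing problem, in the manner of \cite{DLS,BDT}.

\section{Results}

\subsection{Assumptions and benchmarks}

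We consider two kinds of outputs.

\begin{assumption}[Bounded outputs]\label{ass:bounded}
$|Y|\le1$ almost surely.
\end{assumption}

\begin{assumption}[Gaussian regression]\label{ass:gauss}
$Y=A_0(X)+\xi$, where $A_0\in\cA_r$ and $\xi$ is standard Gaussian and independent of $X$.
\end{assumption}

The basic example for Assumption~\ref{ass:bounded} is a table of binary ratings: there is a
fixed \emph{sign matrix} $y\in\{-1,1\}^{d\times d}$, and $Y=y(X)$. We call a design
\emph{balanced} if it is uniform on its support and every row and every column has
probability between $1/(2d)$ and $2/d$.

The next proposition collects known facts. Its proof is recalled in
Section~\ref{sec:upper}.

\begin{proposition}\label{prop:upper}
Let Assumption~\ref{ass:bounded} or~\ref{ass:gauss} hold, let $\Pi$ be arbitrary and let
$n\ge rd$. Some estimator satisfies \eqref{eq:oracle} in expectation with
$\eps=Crd\log(2n)/n$. A semidefinite program does so with $\eps=C\sqrt{rd/n}$. Here $C$ is
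an absolute constant.
\end{proposition}

\subsection{Main results}

Given $\alpha,\gamma\in(0,1)$, we use the scaling
\begin{equation}\label{eq:scaling}
D:=\lceil d^\alpha\rceil,\qquad n:=dD,\qquad 1\le r\le D,\qquad
\eps:=\sqrt{\frac{rd}{n}}\,\Big(\frac dn\Big)^{\gamma}.
\end{equation}
For small $\gamma$, the residue $\eps$ is slightly better than the slow rate. Asymptotic
notation refers to $d\to\infty$ and is uniform in $r$.

\begin{theorem}[Bounded outputs, every rank]\label{thm:main}
For every $\gamma\in(0,1)$ and every integer $q\ge1$ there is $\alpha_0>0$ with the
following property. Let $0<\alpha\le\alpha_0$, let $d$ be large enough, assume
\eqref{eq:scaling} and put $L:=\lceil(\log d)^q\rceil$. There are a balanced design $\Pi$
and a random matrix $A_0\in\cA_r$, with entries in $\{-1,0,1\}$ and
$\norm{A_0}_\Pi^2\ge4\eps$, for which the three statements below hold.

Let $y$ be obtained from $A_0$ by replacing its zeros with independent uniform signs. Let
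$\bP$ be the law of $(X_l,y(X_l))_{l\le2n}$, and let $\bQ$ be the same law for $A_0=0$.
\begin{enumerate}
\item $\Adv_L(\bP,\bQ)\le D^{-2}$.
\item For every estimator $\hat A_n$ of degree less than $L$, there is a sign matrix for which
\[
\E R(\hat A_n)>\inf_{A\in\cA_r}R(A)+\sqrt{\frac{rd}{n}}\,\Big(\frac dn\Big)^{\gamma}.
\]
\item Let $\hat A_n$ be any estimator that satisfies \eqref{eq:oracle} with probability at
least $1-\beta$, for the design $\Pi$ and every sign matrix. Then one call to $\hat A_n$
and $O(n)$ arithmetic operations give a test that accepts with probability at least
$1-\beta-o(1)$ under $\bP$, and with probability $o(1)$ under $\bQ$.
\end{enumerate}
\end{theorem}

Take $r=1$ and $\gamma$ small. It follows that no estimator of polylogarithmic degree has,
for all designs, a residue of the form
\[
C(r)\,d^{o(1)}\,(d/n)^{c}\qquad\text{with } c>1/2,
\]
whatever the function $C(r)$. For larger $r$, the theorem also matches the factor $\sqrt r$
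of Proposition~\ref{prop:upper}.

The second theorem shows that i.i.d.\ Gaussian noise does not restore the fast rate.

\begin{theorem}[Gaussian regression]\label{thm:gauss}
For every $\gamma\in(0,1)$ there is $\alpha_0>0$ with the following property. Let
$0<\alpha\le\alpha_0$, let $d$ be large enough, and assume \eqref{eq:scaling} with
$r\ge D^{(1+2\gamma)/3}$. There are laws $\bP$ and $\bQ$ on $\{-1,0,1\}^{d\times d}$, where
$\bQ$ has independent entries, such that:
\begin{enumerate}
\item $\Adv_L(\bP,\bQ)\le D^{-2}$ for $L:=\lfloor d^{1/10}\rfloor$.
\item Let $\hat A_n$ be any estimator, possibly given $\Pi$, that satisfies
\eqref{eq:oracle} with probability at least $1-\beta$ whenever $\Pi$ is balanced and
Assumption~\ref{ass:gauss} holds. Then one call to $\hat A_n$ and polynomial additional time
give a test that accepts with probability at least $1-\beta-o(1)$ under $\bP$, and with
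probability $o(1)$ under $\bQ$.
\end{enumerate}
\end{theorem}

\begin{remark}[Low-degree tests do reach the slow rate]
Let $\Pi$ be balanced, with at least $n\ge d\log d$ points in its support, and let
$\hat M=n^{-1}\sum_{l\le n}Y_lX_l$. If a sign matrix satisfies $\inf_{\cA_r}R\le1-\eps$,
then $\inr{y,A}_\Pi\ge\eps/2$ for some $A$ with $\norm A_{S_1}\le\sqrt r\,d$. Hence
$\norm{\E(\hat M|y)}_{S_\infty}\ge\eps/(2\sqrt r\,d)$. By the matrix Bernstein inequality,
the fluctuation of $\hat M$, and its norm under $\bQ$, are $O(\sqrt{\log d/(nd)})$ with
large probability. So thresholding $\tr(\hat M\hat M^\top)^{\lceil\log d\rceil}$ detects
the signal once $\eps\ge C\sqrt{rd\log d/n}$.
\end{remark}

\begin{remark}[Larger samples]
Let $n'\ge n$. Add one row and one column, and give their common entry the output $0$ and
the probability $1-n/(2n')$. With probability $1-o(1)$, one can simulate $n'$ observations
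of the new problem from $n$ observations of the old one. Statement~3 of
Theorem~\ref{thm:main} then applies to the residue $\eps n/(2n')$ at sample size $n'$. For
$r=1$ and $\gamma<1/2$, this residue exceeds $d/n'$ by a power of $d$. So a polynomial gap
persists for all larger samples.
\end{remark}

\begin{remark}[What remains open]
The exponent $\alpha_0$ is small, and we do not determine the best low-degree rate for
$n>d^{1+\alpha_0}$. In Theorem~\ref{thm:main}, the noise $y-A_0$ has independent centered
entries given $A_0$, but its variance is not constant, and an entry drawn twice returns the
same value. The case of fixed rank under Assumption~\ref{ass:gauss} is not covered.
Finally, we do not derive the hardness of our testing problems from a standard assumption
such as planted clique.
\end{remark}

\section{Proof of the main results}

\subsection{Graphs without short cycles}

We view a subset of $[d]^2$ as a bipartite graph between rows and columns. For a fixed
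integer $g$, a cycle is \emph{short} if its length is less than $g$. To \emph{prune} a graph
is to delete all the edges of its short cycles.

\begin{lemma}\label{lem:prune}
Let $G\subset[d]^2$ contain each position independently, with probability at most $K/d$,
where $K\ge1$ and $K^{2g+1}=o(d)$. With probability $1-o(1)$, pruning lowers each degree of
$G$ by at most $2$.
\end{lemma}

\begin{proof}
If two distinct short cycles share a vertex, their union has $v\le2g$ vertices and at least
$v+1$ edges. This occurs with probability at most
$\sum_{v\le2g}(2d)^v\binom{v^2}{v+1}(K/d)^{v+1}=o(1)$. Otherwise each vertex lies on at most
one short cycle.
\end{proof}

\subsection{On the role of undersampled rectangles}

We first describe the idea informally, for $r=1$. The signal is a rank-one sign pattern on
a hidden rectangle of mass about $\eps$. Its advantage is governed by $D$ times the
operator norm of the matrix $d\Pi$, restricted to the intersection of two independent copies
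of the rectangle. For the uniform design and random rectangles, this norm is about $\eps$,
which leads to the threshold $\eps\approx1/D$. We construct a design for which it is about
$\eps^2$, which leads to $\eps\approx1/\sqrt D$.

For this, the mass of the rectangle must be much smaller than the product of the masses of
its sides. The design must also have superpolynomially many such rectangles, since otherwise
they could all be tried. The next proposition provides both properties. We write
$\Gamma[S,T]$ for the matrix equal to $\Gamma$ on $S\times T$ and to zero elsewhere.

\begin{proposition}\label{prop:holes}
Let $\kappa\in(0,1)$ and let $p\ge2$ be an integer. There is $b=b(\kappa,p)$ such that, for
every small enough $\rho>0$, there are an integer $Z\le\rho^{-b}$, a doubly stochastic
$Z\times Z$ matrix $\Gamma$ and a random pair $(S,T)$ of subsets of $[Z]$ with the following
properties. First, almost surely,
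\begin{equation}\label{eq:mass}
\frac1Z\sum_{z\in S,\,z'\in T}\Gamma(z,z')\ge\rho .
\end{equation}
Second, if $(S',T')$ is an independent copy of $(S,T)$, then
\begin{equation}\label{eq:transversal}
\norm{\Gamma[S\cap S',T\cap T']}_{S_\infty}\le\rho^{2-\kappa}
\end{equation}
with probability at least $1-\exp(-\log^p(1/\rho))$.
\end{proposition}

The matrix $\Gamma$ will be a discretized Gaussian noise operator. Geometric graphs of this
kind are classical hard instances for semidefinite relaxations \cite{FeS}. The sets $S$ and
$T$ will be upper and lower level sets of a random multilinear form.

\subsection{An off-diagonal bound for Gaussian noise}

Let $\mu$ be the standard Gaussian measure on a Euclidean space. Let $(U_\tau)$ be the
Ornstein--Uhlenbeck semigroup, so that $U_\tau\phi(x)=\E[\phi(x')|x]$ for standard Gaussian
vectors $x,x'$ with correlation $e^{-\tau}$. Its Dirichlet form is
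$\int|\nabla\phi|^2d\mu$. We use Gross's logarithmic Sobolev inequality, the entropy
inequality, and Herbst's bound for an $\ell$-Lipschitz function $V$ (see \cite{BGL}):
\begin{gather*}
\Ent(\phi^2)\le2\int|\nabla\phi|^2d\mu,\qquad
\int V\phi^2d\mu\le\Ent(\phi^2)+\norm\phi_2^2\log\int e^Vd\mu,\\
\log\int e^{V}d\mu\le\int Vd\mu+\ell^2/2 .
\end{gather*}
The next lemma combines them with the exponential weights of Davies \cite{Davies}. Its main
term involves the mean of the squared gradient and not its supremum. This is what produces
the exponent $2$ in \eqref{eq:transversal}.

\begin{lemma}\label{lem:davies}
Let $f$ be bounded and Lipschitz, with $|\nabla f|^2\le V$ almost everywhere, where $V$ is
$\ell$-Lipschitz. For all $a,\theta,\tau>0$,
\[
\big\|\ind_{\{f\ge a\}}\,U_\tau\,\ind_{\{f\le-a\}}\big\|_{L_2(\mu)\to L_2(\mu)}
\le\exp\Big(-2\theta a+\tau\theta^2\int Vd\mu+\tau\theta^4\ell^2\Big).
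\]
\end{lemma}

\begin{proof}
Put $\Lambda:=\theta^2\int Vd\mu+\theta^4\ell^2$. The three inequalities above, applied with
$2\theta^2V$ in place of $V$, give
\[
\theta^2\int V\phi^2d\mu\le\int|\nabla\phi|^2d\mu+\Lambda\norm\phi_2^2 .
\]
For $\phi\in L_2(\mu)$, let $\phi_s:=e^{\theta f}U_s(e^{-\theta f}\phi)$. Multiplication by
$e^{\pm\theta f}$ preserves the domain of the Dirichlet form. So, for $s>0$,
\[
\frac12\frac{d}{ds}\norm{\phi_s}_2^2
=-\int\nabla(e^{\theta f}\phi_s)\cdot\nabla(e^{-\theta f}\phi_s)\,d\mu
=\int\big(\theta^2|\nabla f|^2\phi_s^2-|\nabla\phi_s|^2\big)d\mu
\le\Lambda\norm{\phi_s}_2^2 .
\]
Hence $e^{\theta f}U_\tau e^{-\theta f}$ has norm at most $e^{\tau\Lambda}$. Multiply this
operator on the left by $\ind_{\{f\ge a\}}e^{-\theta f}$ and on the right by
$e^{\theta f}\ind_{\{f\le-a\}}$. Both functions are at most $e^{-\theta a}$.
\end{proof}

\subsection{Construction of the rectangles}

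We prove Proposition~\ref{prop:holes}. In this subsection, limits are taken as $\rho\to0$,
and constants depend on $\kappa$ and $p$. Put
\[
\eta:=\frac\kappa{13},\qquad \tau:=\frac\eta p,\qquad
t^2:=\frac{\eta\log(1/\rho)}{1+4\eta},\qquad B:=8p^{3/2}(p+2)^2,\qquad
k:=\Big\lceil\frac{B^2t^2}{\eta^3}\Big\rceil .
\]
Then $k=O(\log(1/\rho))$ and $k\ge4\log(1/\rho)/\eta$.

We work on $(\R^k)^p$ with its Gaussian measure $\mu$, and write $x=(x^1,\dots,x^p)$. The map
$\pi(w):=w/\max(|w|,\sqrt k)$ sends $\R^k$ to its unit ball and is $k^{-1/2}$-Lipschitz. For a
tensor $W\in(\R^k)^{\otimes p}$, define
\[
f_W(x):=\inr{W,\pi(x^1)\otimes\dots\otimes\pi(x^p)} .
\]
Let $|W|$ be the Euclidean norm of $W$, and let $\norm W_{\rm inj}$ be the supremum of
$\inr{W,w^1\otimes\dots\otimes w^p}$ over unit vectors. We call $W$ \emph{regular} if
\[
\norm W_{\rm inj}\le(p+2)\sqrt k\qquad\text{and}\qquad|W|^2\le(1+\eta)k^p .
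\]
For a standard Gaussian tensor, the Sudakov--Fernique inequality gives
$\E\norm W_{\rm inj}\le p\sqrt k$. By Gaussian concentration, $W$ fails to be regular with
probability at most $2e^{-2k}\le\rho$.

\paragraph{Step 1: the mass of the rectangle.}
Let $x,x'$ have law $\mu$ and correlation $e^{-\tau}$. Put $t':=(1+\eta)t$ and
\[
\nu(W):=\P_{x,x'}\big(f_W(x)\ge t',\ f_W(x')\le-t'\big).
\]
Let $W$ be standard Gaussian. Given $(x,x')$, the pair $(f_W(x),f_W(x'))$ is a centered
Gaussian vector. By the law of large numbers, its variances tend to $1$ and its covariance
$\prod_a\inr{\pi(x^a),\pi(x'^a)}$ tends to $e^{-p\tau}=e^{-\eta}$, in probability. We
integrate its density over $[t',t'+1]\times[-t'-1,-t']$ and use
$1-e^{-\eta}\ge\eta/(1+\eta)$. This gives
\[
\E\nu(W)\ge\exp\Big(-\frac{(1+o(1))\,t'^2}{1-e^{-\eta}}\Big)
\ge\exp\Big(-(1+o(1))(1+\eta)^3\frac{t^2}\eta\Big)\ge5\rho ,
\]
because $(1+\eta)^3<1+4\eta$. Since $\nu\le1$, we get $\P(\nu(W)\ge3\rho)\ge2\rho$. So the event
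\[
\mathcal W:=\{W\text{ is regular and }\nu(W)\ge3\rho\}
\]
has probability at least $\rho$. From now on, $W$ is a Gaussian tensor conditioned on
$\mathcal W$.

\paragraph{Step 2: discretization.}
The number $\varsigma:=\eta t/(p(p+2)\sqrt k)\le1$ is bounded below by a positive constant.
Split the unit ball of $\R^k$ into at most $(5/\varsigma)^k$ Borel sets of diameter at most
$\varsigma$. Taking preimages under $\pi$ and products, we split $(\R^k)^p$ into
$Z_0\le(5/\varsigma)^{pk}$ regions. By multilinearity, for every regular $W$, the function
$f_W$ varies by at most $p\varsigma\norm W_{\rm inj}\le\eta t$ on each region.

Let $Z:=\lceil Z_0/\rho\rceil$, so that $Z\le\rho^{-b}$ for some $b=b(\kappa,p)$. Cut each
region into cells of measure $1/Z$ and a remainder of measure less than $1/Z$. The union of
the remainders has measure at most $\rho$, and this measure is a multiple of $1/Z$. Cut this
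union into cells of measure $1/Z$ as well. We obtain cells $C_1,\dots,C_Z$, which do not
depend on $W$. Define
\begin{gather*}
\Gamma(z,z'):=Z\,\P(x\in C_z,\ x'\in C_{z'}),\\
S:=\{z:f_W\ge t\text{ on }C_z\},\qquad T:=\{z:f_W\le-t\text{ on }C_z\}.
\end{gather*}
The matrix $\Gamma$ is doubly stochastic. If $x$ is outside the remainders and
$f_W(x)\ge t'$, then its cell belongs to $S$, and similarly for $T$. So the left-hand side of
\eqref{eq:mass} is at least $\nu(W)-2\rho\ge\rho$.

\paragraph{Step 3: two independent rectangles.}
Let $W'$ be an independent copy of $W$. We condition on $W$ and remove the conditioning of
$W'$, at the cost of a factor $1/\rho$. The Gaussian tail bound gives
\[
\P(\inr{W,W'}>\eta k^p)\le\rho^{-1}\exp(-\eta^2k^p/4)\le\exp(-\log^p(1/\rho)).
\]
Outside this event, $\bar W:=W+W'$ satisfies $|\bar W|^2\le(2+4\eta)k^p$ and
$\norm{\bar W}_{\rm inj}\le J\sqrt k$, where $J:=2(p+2)$.

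Let $w_a(x)\in\R^k$ be the contraction of $\bar W$ with the vectors $\pi(x^{a'})$, $a'\ne a$.
Almost everywhere,
\[
|\nabla f_{\bar W}|^2\le V:=\frac1k\sum_{a=1}^p|w_a|^2 .
\]
By rotation invariance, $\E[\pi(x^a)\pi(x^a)^\top]$ is a multiple of the identity, with trace
at most $1$. Hence $\E|w_a|^2\le k^{1-p}|\bar W|^2$, and $\int Vd\mu\le p(2+4\eta)$. We also
have
\[
|w_a|\le J\sqrt k\qquad\text{and}\qquad|w_a(x)-w_a(\tilde x)|\le J\sqrt p\,|x-\tilde x| .
\]
So $V$ is Lipschitz, with constant $2p^{3/2}J^2/\sqrt k=B/\sqrt k$.

The matrix $\Gamma$ is the compression of $U_\tau$ to the orthonormal family
$(\sqrt Z\,\ind_{C_z})_z$. We have $f_{\bar W}\ge2t$ on the cells of $S\cap S'$, and
$f_{\bar W}\le-2t$ on the cells of $T\cap T'$. Lemma~\ref{lem:davies}, with $a=2t$ and
$\theta=t/\eta$, gives
\[
\norm{\Gamma[S\cap S',T\cap T']}_{S_\infty}
\le\exp\Big(-\frac{t^2}\eta\Big[4-(2+4\eta)-\frac{B^2t^2}{p\eta^2k}\Big]\Big)
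\le\rho^{(2-5\eta)/(1+4\eta)}\le\rho^{2-13\eta}.
\]
This is \eqref{eq:transversal}, and Proposition~\ref{prop:holes} is proved. \qed

\subsection{The design and the signal}\label{sec:design}

We turn to Theorem~\ref{thm:main}. Note that $D^{-3/2}\le\eps\le D^{-\gamma}$. Apply
Proposition~\ref{prop:holes} with $\kappa=\gamma/2$, $p=q+2$ and $\rho=5\eps$, so that
$Z\le D^{2b}$. Put
\[
g:=\Big\lceil\frac{2b+8}\gamma\Big\rceil,\qquad
\alpha_0:=\frac1{2(2b+5)(2g+1)},\qquad \Delta:=D^5,\qquad N:=\lceil d/Z\rceil .
\]
Then $(\Delta Z)^{2g+1}=o(d)$, and $Lr^2\le N$ for large $d$.

Give each $i\in[d]$ a \emph{type} $z_i\in[Z]$, using each type $N-1$ or $N$ times. Let $G$
contain each position $(i,j)$ independently, with probability
$\Delta\Gamma(z_i,z_j)/N\le\Delta Z/d$. Let $\Omega$ be the pruned graph, and let $\Pi$ be
uniform on $\Omega$. The following two properties hold with probability $1-o(1)$.
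\begin{enumerate}
\item[(a)] All degrees in $\Omega$ are $(1+o(1))\Delta$. Indeed, the expected degrees in $G$
lie in $[\Delta(1-1/N),\Delta]$, and we apply Chernoff's bound and Lemma~\ref{lem:prune}. In
particular, $\Pi$ is balanced and $|\Omega|\ge d\Delta/2$.
\item[(b)] For every pair $(S,T)$ satisfying \eqref{eq:mass}, the rectangle
$\{z_i\in S,\ z_j\in T\}$ has $\Pi$-probability at least $4\eps$. Indeed, it contains on
average at least $(1-o(1))\rho d\Delta$ edges of $G$. It contains fewer than
$0.9\rho d\Delta$ with probability at most $e^{-cd}$, since $\rho\Delta\ge1$. There are only
$4^Z=e^{o(d)}$ pairs, and pruning removes at most $2d=o(\eps d\Delta)$ edges.
\end{enumerate}

Let $r_0=2^m$ be the power of two in $(r/2,r]$. Draw $(S,T)$ from
Proposition~\ref{prop:holes}. Independently, draw uniform signs $s_i,s'_j$ and uniform vectors
$\sigma_i,\sigma'_j\in\mathbb F_2^m$. The signal is
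\[
A_0(i,j):=\ind\{z_i\in S\}\,\ind\{z_j\in T\}\;s_is'_j\,(-1)^{\sigma_i\cdot\sigma'_j}.
\]
The last factor defines a matrix with at most $r_0$ distinct rows, so $A_0\in\cA_r$. By (b),
$\norm{A_0}_\Pi^2\ge4\eps$.

\subsection{Computation of the advantage}

For $H\subset[d]^2$, put $M(H):=\E\prod_{e\in H}A_0(e)$. This quantity does not depend on $G$.

Let $O$ be the set of observed positions. Given the positions, a statistic of degree at most
$L$ is a linear combination of the monomials $\prod_{e\in H}y(e)$ with $H\subset O$ and
$|H|\le L$. These monomials are orthonormal under $\bQ$ and have mean $M(H)$ under $\bP$.
Under (a), every $H\subset\Omega$ satisfies
$\P(H\subset O)\le(2n/|\Omega|)^{|H|}\le(4D/\Delta)^{|H|}$. The Cauchy--Schwarz inequality,
over $H$ and over the positions, gives
\begin{equation}\label{eq:xi}
\Adv_L(\bP,\bQ)^2\le\Xi:=\sum_{H\in\mathcal H,\ H\subset G}(4D/\Delta)^{|H|}M(H)^2 .
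\end{equation}
Here $\mathcal H$ is the family of nonempty subsets of $[d]^2$ with at most $L$ edges and no
short cycle.

\begin{proposition}\label{prop:xi}
$\E_G\,\Xi=O(D^{-6})$.
\end{proposition}

\begin{proof}
Let $\omega(H):=\E\prod_{(i,j)\in H}s_is'_j(-1)^{\sigma_i\cdot\sigma'_j}$. It vanishes unless
all degrees of $H$ are even. In that case $\omega(H)=r_0^{-\rank_2H}$, where $\rank_2H$ is the
rank over $\mathbb F_2$ of the indicator matrix of $H$. Write $M(H)^2$ with two independent
copies of $(S,T)$, and put $\Gamma':=\Gamma[S\cap S',T\cap T']$. We obtain
\[
\E_G\,\Xi=\E\,\Phi(\Gamma'),\qquad
\Phi(\Gamma'):=\sum_{H\in\mathcal H}\omega(H)^2\prod_{(i,j)\in H}\frac{4D\,\Gamma'(z_i,z_j)}N .
\]

Since $\sum_{i,j}\Gamma(z_i,z_j)\le Nd$, we always have
$\Phi(\Gamma')\le\sum_{h=1}^L(4n)^h/h!\le2(4n)^L$. So the event on which
\eqref{eq:transversal} fails contributes at most $2(4n)^L\exp(-\log^{q+2}(1/\rho))$. This is
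$o(D^{-6})$, because $\log(1/\rho)\ge\alpha\gamma\log d-\log5$.

Assume now that \eqref{eq:transversal} holds. Let $H\in\mathcal H$ have $h$ edges and even
degrees. Fix a decomposition of $H$ into $c$ edge-disjoint cycles, of lengths
$2\ell_1,\dots,2\ell_c\ge g$. A cycle of length $2\ell$ has rank $\ell-1$ over $\mathbb F_2$,
so a vertex-disjoint union of these cycles has rank $h/2-c$. If $H$ has $h-w$ vertices, it is
obtained from this union by $w$ identifications of two vertices. Each one replaces two rows,
or two columns, by their sum, and lowers the rank by at most one. Therefore
\[
\omega(H)^2\le r_0^{-h+2c+2w}.
\]

List the vertices of the cycles one cycle after the other, starting each cycle at a row.
This list has length $h$ and, with the lengths $2\ell_a$, it determines $H$. Exactly $w$ of
its terms repeat an earlier term. The $c!$ orders of the cycles give different lists. Fix the
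lengths, and fix the type of each term. Each term is either a new vertex, with at most $N$
choices, or a repeated one, with at most $L$ choices. So the sum of $r_0^{2w}$ over these
lists is at most $(N+Lr_0^2)^h\le(2N)^h$.

Summing over the types gives, for a cycle of length $2\ell$, the factor
$\tr(\Gamma'\Gamma'^\top)^\ell\le Z\rho^{2\ell(2-\kappa)}$. Hence
\[
\Phi(\Gamma')\le\sum_{c\ge1}\frac1{c!}
\bigg(r_0^2Z\sum_{\ell\ge g/2}\Big(\frac{8D\rho^{2-\kappa}}{r_0}\Big)^{2\ell}\bigg)^{c}.
\]
We have $D\eps^2/r=D^{-2\gamma}$ and $\eps^{-\kappa}\le D^{3\gamma/4}$. So
$8D\rho^{2-\kappa}/r_0\le400D^{-5\gamma/4}\le D^{-\gamma}$ for large $d$. The large
parenthesis is then at most $2D^{2+2b-\gamma g}\le2D^{-6}$, and the result follows.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:xi} and Markov's inequality, we can fix a graph $G$ that satisfies
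(a), (b) and $\Xi\le D^{-4}$. Statement~1 then follows from \eqref{eq:xi}.

For a sign matrix $y$ we have $R(A)=1-2\inr{y,A}_\Pi+\norm A_\Pi^2$. Under $\bP$, the matrix
$y$ agrees with $A_0$ wherever $A_0\ne0$. Therefore
\begin{equation}\label{eq:corr}
\inr{y,A}_\Pi\ge\frac{1-R(A)}2\quad\text{for all }A,
\qquad R(A_0)=1-\norm{A_0}_\Pi^2\le1-4\eps .
\end{equation}
We also have $n/|\Omega|\le2D^{-4}$.

\subsubsection{The case of low-degree estimators}

Suppose that $\hat A_n$ has degree less than $L$, and that
$\E R(\hat A_n)\le\inf_{\cA_r}R+\eps$ for every sign matrix. The statistic
$F:=Y_{n+1}\hat A_n(X_{n+1})$ has degree at most $L$. By \eqref{eq:corr},
$\E_\bP F\ge3\eps/2$. Since $R(0)=1$,
\[
\E_\bQ F^2=\E_\bQ\norm{\hat A_n}_\Pi^2\le2\E_\bQ R(\hat A_n)+2\le6 .
\]
Under $\bQ$, the output $Y_{n+1}$ is a fresh uniform sign unless $X_{n+1}$ has already been
drawn. Hence $\E_\bQ F\le\sqrt{6n/|\Omega|}=O(D^{-2})$. Statement~1 now gives
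$\eps=O(D^{-2})$, which contradicts $\eps\ge D^{-3/2}$. This proves statement~2.

\subsubsection{The case of arbitrary estimators}

Compute $\hat A_n$ from the first $n$ observations and truncate its entries to $[-1,1]$. This
does not increase its risk. Accept when
\[
\frac1n\sum_{l=n+1}^{2n}Y_l\hat A_n(X_l)\ge\eps .
\]
Given $y$ and $\hat A_n$, this average has mean $\inr{y,\hat A_n}_\Pi$ and variance at most
$1/n=o(\eps^2)$. Under $\bP$, by \eqref{eq:corr}, the mean is at least $3\eps/2$ with
probability at least $1-\beta$. Under $\bQ$, given the first $n$ observations, the entries of
$y$ not yet seen are independent uniform signs. Hence
\[
\E_\bQ|\inr{y,\hat A_n}_\Pi|\le n/|\Omega|+|\Omega|^{-1/2}=o(\eps).
\]
Statement~3 follows from the inequalities of Chebyshev and Markov. \qed

\subsection{Proof of Theorem~\ref{thm:gauss}}

Here the design depends on the signal: it charges only positions where $A_0$ is unusually
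small. This is an analogue of the negative spike of \cite{BDT,KKMR}. The law $\bP$ is a
labelled block model \cite{HLM} below its Kesten--Stigum threshold. Low-degree bounds for
such models are given in \cite{HS,Kunisky}. Our number of blocks grows with $d$, so we give a
direct count.

The assumption on $r$ means that $r\eps\ge1$. Put $g:=\lceil24/\gamma\rceil$ and
$\alpha_0:=1/(4(2g+1))$.

\subsubsection{Nearly orthogonal vectors}

Let $m\in(r/2,r]$ be a multiple of $4$. Let $\mathcal U$ be the group of vectors in
$\{-1,1\}^m$ with an even number of negative coordinates, with its uniform measure. Inner
products of elements of $\mathcal U$ are multiples of $4$. Let $a$ be the smallest multiple
of $4$ with $a\ge2\sqrt{6m\eps\log d}$. Since $m\eps\ge1/2$ and $\eps\le D^{-\gamma}$, we have
$a^2=O(m\eps\log d)=o(m)$.

For independent $u,v\in\mathcal U$, the events $\inr{u,v}=a$ and $\inr{u,v}=-a$ have the same
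probability $\varpi$. By Stirling's formula, $\varpi\ge m^{-1/2}$ for large $d$. Define the
kernels
\[
K_\pm(u,v):=\varpi^{-1}\,\ind\{\inr{u,v}=\pm a\}.
\]

\begin{lemma}\label{lem:spectrum}
For large $d$, the operators on $L_2(\mathcal U)$ with kernels $K_\pm-1$ vanish on constants
and have norm at most $\lambda:=a/m$.
\end{lemma}

\begin{proof}
The kernels $K_\pm$ are convolution kernels of mean one. Their eigenfunctions are the
characters $\prod_{i\in I}u_i$, where $I$ and its complement give the same character. The
eigenvalue $\lambda_j$ depends only on $j=|I|\le m/2$. By exchangeability,
\[
\lambda_1=\pm\frac am\qquad\text{and}\qquad\lambda_2=\frac{a^2-m}{m(m-1)} .
\]
By Parseval's identity, the squared eigenvalues sum to $1/\varpi\le\sqrt m$. For
$3\le j\le m/2$, the multiplicity of $\lambda_j$ is at least $\binom m3/2$, so
$\lambda_j^2=O(m^{-5/2})$. Since $4\le a=o(\sqrt m)$, all these eigenvalues are at most $a/m$
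in absolute value.
\end{proof}

\subsubsection{The testing problem and its advantage}

Put $\Delta:=D^{1+\gamma/2}\eps$. Then $\Delta\ge D^{\gamma/2}$, $\Delta m\le D^3$ and
\begin{equation}\label{eq:ks}
\Delta\lambda^2=O(D^{-3\gamma/2}\log d).
\end{equation}
Keep each position independently with probability $\Delta m/d$, and prune the resulting
graph to get $G_0$. By Chernoff's bound and Lemma~\ref{lem:prune}, all degrees of $G_0$ are
$(1+o(1))\Delta m$ with probability $1-o(1)$.

The observation is a matrix $y$ that vanishes outside $G_0$. Under $\bQ$, its entries on $G_0$
are independent, and take each of the values $1$ and $-1$ with probability $1/m$. Under $\bP$,
we first draw independent uniform $u_i,v_j\in\mathcal U$. Given these vectors, the entries on
$G_0$ are independent, and $y(i,j)=\pm1$ with probability $K_\pm(u_i,v_j)/m$. Under both laws
the remaining probability goes to $0$.

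For one entry, an orthonormal basis under $\bQ$ is
\[
1,\qquad\psi_1(y):=y\sqrt{m/2},\qquad\psi_2(y):=\frac{y^2-2/m}{\sqrt{(2/m)(1-2/m)}} .
\]
Under $\bP$, the conditional mean of $\psi_s(y(i,j))$ is $m^{-1/2}B_s(u_i,v_j)$, where
\[
B_1:=\frac{K_+-K_-}{\sqrt2},\qquad B_2:=\frac{K_++K_--2}{\sqrt{2-4/m}} .
\]
These kernels are bounded by $\sqrt m$. By Lemma~\ref{lem:spectrum}, they have zero mean in
each variable and operator norm at most $2\lambda$. Expanding in the product basis gives
\[
\Adv_L(\bP,\bQ)^2\le\sum_{H\subset G_0,\ 1\le|H|\le L}m^{-|H|}\sum_{s\in\{1,2\}^H}
\Big(\E\prod_{(i,j)\in H}B_{s_{ij}}(u_i,v_j)\Big)^2 .
\]

A term vanishes if $H$ has a vertex of degree one. Let $H$ have minimum degree at least two,
$h$ edges and $h-w$ vertices. Then $h\ge g$ and $w\ge0$. The number $v_3$ of vertices of degree
at least three is at most $2w$. The graph consists of $w+v_3\le3w$ paths between these
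vertices, possibly closed, and of at most $h/g$ components that are cycles.

Condition on the vectors at these $v_3$ vertices, and at one vertex of each cycle component.
A path of length $\ell\ge2$ then contributes at most $m(2\lambda)^{\ell-2}$, and a single edge
at most $\sqrt m$. Since $2\lambda\ge1/m$, both are at most $m^3(2\lambda)^\ell$. Therefore
\[
\Big|\E\prod_{(i,j)\in H}B_{s_{ij}}(u_i,v_j)\Big|\le(2\lambda)^h\,m^{9w+3h/g}.
\]

Up to isomorphism, $H$ is determined by $v_3$, the sides of these vertices, the endpoints of
the paths, and the lengths of the paths and cycles. The lengths form a composition of $h$. So
there are at most $(2w+1)4^w(2w)^{6w}2^h\le2^h(4L)^{6w}$ isomorphism classes. Each class has on
average at most $d^{h-w}(\Delta m/d)^h$ copies in $G_0$. Hence
\[
\E_{G_0}\Adv_L(\bP,\bQ)^2\le\sum_{h\ge g}\big(16\Delta\lambda^2m^{6/g}\big)^h
\sum_{w\ge0}\Big(\frac{(4L)^6m^{18}}d\Big)^w .
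\]
The second ratio is $o(1)$, since $L\le d^{1/10}$, $m\le D$ and $\alpha_0<1/50$. The first is
at most $D^{-\gamma}$ for large $d$, by \eqref{eq:ks} and $m^{6/g}\le D^{\gamma/4}$. So the
right-hand side is $O(D^{-24})$. We fix a graph $G_0$ with degrees $(1+o(1))\Delta m$ for which
statement~1 holds.

\subsubsection{The reduction}

Let $\Omega$ be the support of $y$, and let $\Pi$ be uniform on $\Omega$. Under both laws, each
degree of $\Omega$ is binomial with mean $(2+o(1))\Delta$. So, with probability $1-o(1)$, the
design is balanced and $|\Omega|\ge d\Delta$. If this fails, the test rejects. Otherwise it
draws $X_l\sim\Pi$ and standard Gaussian variables $\xi_l$, and runs the estimator on
\[
Y_l:=2\sqrt\eps\,y(X_l)+\xi_l,\qquad l=1,\dots,n .
\]
It accepts when $\norm{\hat A_n-2\sqrt\eps\,y}_\Pi^2\le\eps$.

Under $\bP$, the matrix $A_0(i,j):=2\sqrt\eps\,\inr{u_i,v_j}/a$ has rank at most $r$ and equals
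$2\sqrt\eps\,y$ on $\Omega$. By Hoeffding's inequality, all $|\inr{u_i,v_j}|$ are at most
$\sqrt{6m\log d}$ with probability at least $1-4/d$, and then $A_0\in\cA_r$. On this event
Assumption~\ref{ass:gauss} holds, and \eqref{eq:oracle} is exactly the acceptance condition.
So the test accepts with probability at least $1-\beta-o(1)$.

Under $\bQ$, condition on $\Omega$. The signs of $y$ on $\Omega$ are then independent and
uniform. Acceptance forces the sign of $\hat A_n$ to agree with $y$ on at least three quarters
of $\Omega$. If the estimator received $Y_l=\xi_l$ instead, this would have probability at most
$e^{-|\Omega|/8}$. The Kullback--Leibler divergence between the two experiments is $2n\eps$. By
the data processing inequality, the probability of acceptance is at most
\[
\frac{8(2n\eps+\log2)}{|\Omega|}=O(D^{-\gamma/2}).
\]
This proves statement~2. \qed

\subsection{Proof of Proposition~\ref{prop:upper}}\label{sec:upper}

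Let $A\in\cA_r$. Among its columns, choose a basis of the column space of maximal volume. By
Cramer's rule, $A=UV^\top$ with $U,V\in[-1,1]^{d\times r}$. Round $U$ and $V$ to a grid of mesh
$1/(rn)$, and truncate the product to $[-1,1]$. This gives at most $(3rn)^{2rd}$ matrices that
approximate $\cA_r$ within $2/n$ in $\norm\cdot_\infty$. Under either assumption, mirror
averaging over a finite family $\mathcal F$ of functions bounded by one has expected risk at
most $\min_{\mathcal F}R+C\log|\mathcal F|/n$, see \cite{JRT}. The first claim follows.

For the second, minimize the empirical risk over the matrices with $\norm A_\infty\le1$ and
max-norm at most $\sqrt r$. This set is semidefinite representable and contains $\cA_r$
\cite[Lemma~1]{FS}. By Grothendieck's inequality, it lies in $2\sqrt r$ times the convex hull
of the rank-one sign matrices \cite{SS}. There are at most $4^d$ of these, so the Rademacher
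and Gaussian averages of the set are $O(\sqrt{rd/n})$ for any positions. Symmetrization and
contraction give the result. \qed

\end{document}
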